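# A short proof of the Chen–Li theorem on metaplectic Hecke algebra correspondences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan–Savin and Takeda–Wood identified the Bernstein blocks of the even and odd Weil representations of $\mathrm{Mp}(2n)$ with the Iwahori blocks of the two forms of $\mathrm{SO}(2n+1)$. Chen and Li proved that this identification preserves L-parameters and twists characters of component groups by root numbers. We give a short proof, valid for both blocks and every residual characteristic. It uses no metaplectic endoscopy and no comparison of intertwining operators.

## 1. The theorem

Let $F$ be a non-Archimedean local field of characteristic zero, with ring of integers $\mathfrak o$ and uniformizer $\varpi$. Let $\psi$ be an additive character of conductor $4\mathfrak o$. Write $M_n$ for the metaplectic group of rank $n$. All its representations are assumed genuine.

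For $e=\pm$, let $V_n^e$ be the quadratic space of dimension $2n+1$, discriminant $1$ and Hasse invariant $e$, with $n\ge1$ if $e=-$. Put
$$G_n^e=\mathrm{SO}(V_n^e),\qquad O_n^e=\mathrm O(V_n^e)=G_n^e\times\{\pm1\}.$$

The local Langlands correspondence [Ar, I2] labels the irreducible representations of $G_n^+$ and $G_n^-$ together as $\sigma(\phi,\chi)$. Here $\phi$ is a $2n$-dimensional symplectic representation of $W_F\times\mathrm{SL}_2(\mathbb C)$. We regard the character $\chi$ of the component group as a choice of sign for each isomorphism class of irreducible symplectic summands of $\phi$. One such character is
$$\nu_\phi(\phi_i)=\varepsilon(\phi_i):=\varepsilon(\tfrac12,\phi_i,\psi).$$

The theta correspondence gives a bijection [GS1]
$$\theta:\mathrm{Irr}(M_n)\longrightarrow \mathrm{Irr}(G_n^+)\sqcup\mathrm{Irr}(G_n^-).$$
The local Langlands correspondence for $M_n$ is defined by $\pi(\phi,\chi)=\theta^{-1}\sigma(\phi,\chi)$.

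Let $\mathcal G_\psi^\pm$ be the Bernstein blocks of the even and odd Weil representations of $M_n$. Let $\mathcal G^\pm$ be the block of the trivial representation of $G_n^\pm$. The Hecke algebra isomorphisms of [GS2, TW] induce equivalences $T=\mathrm{TW}^*:\mathcal G_\psi^\pm\to\mathcal G^\pm$.

**Theorem** (Chen–Li [CL2]). *If $\pi(\phi,\chi)$ lies in $\mathcal G_\psi^\pm$, then*
$$T\,\pi(\phi,\chi)=\sigma(\phi,\chi\nu_\phi).$$
*Moreover, $\phi$ is trivial on inertia.*

### Earlier work

Gan and Savin [GS2] showed that $T$ preserves $\phi$ in odd residual characteristic; see [TW] for residual characteristic two. The formula for the character is due to Chen and Li, and theirs is the only earlier proof I know. It has two main parts.

1. For discrete series, they use Luo's endoscopic character relations for $M_n$ [Lu] and the compatibility of metaplectic transfer with Jacquet modules [C].
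2. For tempered representations, they use Ishimoto's local intertwining relation for $M_n$ [I1], the matching of intertwining operators under $T$ [CL1], and a Weil index computation comparing Weyl group representatives.

J. Chen's later computation of partial Jacquet modules of metaplectic discrete series [JC] also uses metaplectic endoscopy.

### What is new

The new contribution is the proof, which uses none of the ingredients listed in 1 and 2, and no result of [CL2]. It rests on three observations.

- Both $T$ and $\theta$ preserve embeddings $\pi\hookrightarrow\mu\rtimes\pi'$ of tempered representations, for every character $\mu\neq|\cdot|^{1/2}$.
- At $\mu=|\cdot|^{1/2}$, the two correspondences behave differently. This accounts for the whole twist $\nu_\phi$.
- By *increasing* the rank, one reduces to discrete series whose parameters have widely spaced summands. For these, embeddings detect both $\phi$ and $\chi$.

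As in [CL2], we take as known the Langlands correspondence for $G_n^\pm$, Mœglin's Jacquet module formula for those groups, the results of [GS1], and the compatibility of $T$ with parabolic induction. We use the epsilon dichotomy of [GS1] in every rank, whereas [CL2] invokes it in rank one. We also use Kudla's filtration, which already underlies [GS1].

Transporting embeddings through this filtration is a method of Kudla and Muić [Ku, Mu]; see also [GS1, AG]. The idea of spreading out a parameter and returning by Jacquet modules comes from Mœglin's construction of Arthur packets.

## 2. Standard facts

We write $\tau\rtimes\alpha$ for normalized parabolic induction, where $\tau$ is a representation of $\mathrm{GL}_k=\mathrm{GL}_k(F)$. For $M_n$, the $\mathrm{GL}_k$ factor is normalized using the Weil representation attached to $\psi$, as in [GS1, CL2].

For irreducible $\alpha,\alpha',\tau$, write
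$$\alpha\xrightarrow{\ \tau\ }\alpha'\qquad\text{if}\qquad\alpha\hookrightarrow\tau\rtimes\alpha'.$$
We call this a *$\tau$-arrow leaving $\alpha$*, with *target* $\alpha'$. Put $\kappa=|\cdot|^{1/2}$, a character of $F^\times$.

For a character $\rho$ of $F^\times$, write $[\rho,a]=\rho\boxtimes S_a$, where $S_a$ is the irreducible representation of $\mathrm{SL}_2(\mathbb C)$ of dimension $a$. It is symplectic exactly when $\rho^2=1$ and $a$ is even. If in addition $\rho$ is unramified, then by [GR, §2.2],
$$\varepsilon([\rho,a])=\varepsilon(\rho)^a\,(-\rho(\varpi))^{a-1}=-\rho(\varpi).\tag{1}$$

### 2.1. The Hecke correspondence

**(H)** The equivalence $T$ and its inverse preserve temperedness and square-integrability [GS2, TW]. For $\tau$ in the Iwahori block of $\mathrm{GL}_k$, one has $T(\tau\rtimes\pi)\simeq\tau\rtimes T\pi$ [CL1, Theorem 1.1].

The cuspidal supports in the $+$ blocks consist of unramified characters. In the $-$ blocks they consist of unramified characters together with the odd Weil representation of $M_1$, respectively the trivial representation of $G_1^-$.

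Consequently, for irreducible $\tau$ and $\alpha'$, an irreducible subquotient of $\tau\rtimes\alpha'$ lies in one of these blocks exactly when $\tau$ is Iwahori-spherical and $\alpha'$ lies in the corresponding block of smaller rank. We use this without further comment.

### 2.2. The theta correspondence

Let $(A_n)$ and $(B_m)$ be the towers $(M_n)$ and $(O_m^e)$, in either order. Let $\omega_{n,m}$ be the Weil representation of $A_n\times B_m$. For irreducible $\alpha$, its maximal $\alpha$-isotypic quotient is $\alpha\boxtimes\Theta_m(\alpha)$, and $\Theta_m(\alpha)$ has finite length.

**(T1) Equal rank** ([GS1, Theorems 1.1, 1.3 and 8.1], with Howe duality [GT]). Each $\pi\in\mathrm{Irr}(M_n)$ has a nonzero lift $\Theta_n(\pi)$ to $O_n^e$ for exactly one $e$. The unique irreducible quotient of this lift restricts to $\theta\pi$.

The bijection $\theta$ and its inverse preserve temperedness and square-integrability. They commute with Langlands quotients, leaving the general linear data unchanged. In either direction, a nonzero equal rank lift $\Theta_n(\alpha)$ of an irreducible tempered representation is irreducible.

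**(T2) Epsilon dichotomy** ([GS1, Theorem 1.4]; stated in this form in [AG, Theorem 1.3(1)]). Let $\pi$ be square-integrable with parameter $\phi$, and suppose it lifts to $O_n^e$. Then $-1\in O_n^e$ acts on $\Theta_n(\pi)$ by $e\cdot\varepsilon(\phi)$.

**(T3) Kudla's filtration** ([Ku]; see [AG, §5]). The normalized Jacquet module of $\omega_{n,m}$ for the Levi subgroup $\mathrm{GL}_k\times A_{n-k}$ has a filtration with successive quotients
$$J_j=\mathrm{Ind}\Big(|\det\nolimits_{k-j}|^{\,m-n+(k-j)/2}\boxtimes C_c^\infty(\mathrm{GL}_j)\boxtimes\omega_{n-k,m-j}\Big),\qquad 0\le j\le k.$$
The induction is from the standard parabolic subgroups of $\mathrm{GL}_k$ and $B_m$ with Levi factors $\mathrm{GL}_{k-j}\times\mathrm{GL}_j$ and $\mathrm{GL}_j\times B_{m-j}$. The two copies of $\mathrm{GL}_j$ act on $C_c^\infty(\mathrm{GL}_j)$ by left and right translation. If $B_{m-j}$ does not exist, then $J_j=0$.

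**(T4) The MVW involution** ([MVW, Chapter 4]; [AG, Lemma 2.2]). For irreducible $\alpha,\alpha',\tau$, one has $\alpha\xrightarrow{\tau}\alpha'$ if and only if $\alpha$ is a quotient of $\tau^\vee\rtimes\alpha'$.

### 2.3. Orthogonal groups

A parameter has *good parity* if all its irreducible summands are symplectic. The representation $\sigma(\phi,\chi)$ is tempered exactly when $\phi$ is bounded. It is square-integrable exactly when $\phi$ has good parity and is multiplicity-free. We also use the following properties [Ar, I2].

**(L1)** Let $\phi$ be bounded, and let $\tau$ be irreducible and tempered with parameter $\phi_\tau$. Then
$$\tau\rtimes\sigma(\phi,\chi)=\bigoplus_{\chi_1\text{ extending }\chi}\sigma(\phi\oplus\phi_\tau\oplus\phi_\tau^\vee,\chi_1).$$

**(L2)** The Langlands quotient of a standard module $\tau_1\times\dots\times\tau_r\rtimes\sigma(\phi,\chi)$ is
$$\sigma\Big(\phi\oplus\bigoplus_i(\phi_{\tau_i}\oplus\phi_{\tau_i}^\vee),\ \chi\Big).$$
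None of the added irreducible summands is self-dual.

To state Mœglin's formula, adopt the convention $\chi[\rho,0]=+1$. Say that $\chi$ is *blocked* at a symplectic summand $[\rho,a]$ if $\chi[\rho,a-2]$ is defined and differs from $\chi[\rho,a]$.

**Lemma 1** (Mœglin). *Let $\phi$ have good parity, and put $\sigma=\sigma(\phi,\chi)$.*

1. *Suppose $\phi$ is multiplicity-free and a $\mu$-arrow leaves $\sigma$, where $\mu$ is a character of $F^\times$. Then $\mu=\rho|\cdot|^{(a-1)/2}$ for some summand $[\rho,a]$ of $\phi$.*
2. *Suppose $[\rho,a]$ occurs exactly once in $\phi$, and put $\mu=\rho|\cdot|^{(a-1)/2}$. If $\chi$ is blocked at $[\rho,a]$, no $\mu$-arrow leaves $\sigma$. Otherwise exactly one does, and its target is $\sigma(\phi_-,\chi_-)$. Here $\phi_-$ is obtained by replacing $[\rho,a]$ with $[\rho,a-2]$, or deleting it if $a=2$, and every summand keeps its sign.*

*Proof.* Let $D$ be the map on Grothendieck groups that takes the Jacquet module for $\mathrm{GL}_1\times G_{n-1}^e$ and extracts its $\mu$-part. That part is a direct summand of the Jacquet module. By Frobenius reciprocity, a $\mu$-arrow therefore leaves $\sigma$ if and only if $D\sigma\ne0$, and every target occurs in $D\sigma$.

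For multiplicity-free $\phi$, the required values of $D\sigma$ are computed in [Xu, Lemmas 7.2 and 7.3] and, for both forms, in [MR, §8.3.4]. For general $\phi$ and the split form, see [At]. We repeat the standard argument for part 2 to cover general $\phi$ on both forms.

Let $\Sigma(\phi)$ be the sum of the members of the packet on the split group. Then $D\Sigma(\phi)=\Sigma(\phi_-)$ if $[\rho,a]$ occurs once in $\phi$, and $D\Sigma(\phi)=0$ if it does not occur. Indeed, by (L1) we can write $\Sigma(\phi)=\tau\rtimes\Sigma(\phi_0)$, with $\phi_0$ multiplicity-free and $[\rho,a]\not\subset\phi_\tau$. By the geometric lemma, $D$ commutes with $\tau\rtimes-$, so the multiplicity-free case applies.

For a decomposition $\phi=\phi'\oplus\phi''$, let $\chi(\phi'')$ be the product of the signs of the summands of $\phi''$, with multiplicity. The character identities defining the correspondence for $G_n^e$ are
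$$\sum_{\chi:\ \sigma(\phi,\chi)\in\mathrm{Irr}(G_n^e)}\chi(\phi'')\,\sigma(\phi,\chi)=e\cdot\mathrm{Tran}\big(\Sigma(\phi')\boxtimes\Sigma(\phi'')\big).$$
Transfer commutes with Jacquet modules ([Hi]; see [Xu, §6] and [MR]):
$$D\circ\mathrm{Tran}=\mathrm{Tran}\circ(D\otimes1+1\otimes D).$$
Only the factor containing $[\rho,a]$ contributes. Moreover, $\chi\mapsto\chi_-$ is a bijection from the unblocked characters for $\phi$ onto all characters for $\phi_-$. Applying $D$ and adding over $e$ therefore gives
$$\sum_\chi\chi(\phi'')\,D\sigma(\phi,\chi)=\sum_{\chi\text{ unblocked}}\chi(\phi'')\,\sigma(\phi_-,\chi_-).$$
This holds for every $\phi''$, so linear independence of characters finishes the proof. ∎

## 3. Arrows and the theta correspondence

**Lemma 2.** *Let $\alpha\boxtimes\beta$ be an irreducible quotient of $\omega_{n,m}$, and let $\alpha\xrightarrow{\tau}\alpha'$, with $\tau$ a representation of $\mathrm{GL}_k$. Assume either that $k=1$, or that $m=n$ and $\tau$ is tempered. Then at least one of the following holds.*

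- **(a)** *$\beta\xrightarrow{\tau}\beta'$ for some irreducible subquotient $\beta'$ of $\Theta_{m-k}(\alpha')$.*
- **(b)** *$k=1$, $\tau=|\cdot|^{m-n+1/2}$, and $\alpha'\boxtimes\beta$ is a quotient of $\omega_{n-1,m}$.*

*Proof.* By Frobenius reciprocity and (T3), some $J_j$ has $\tau\boxtimes\alpha'\boxtimes\beta$ as a quotient.

Suppose $j=k$. The maximal $\tau$-isotypic quotient of $C_c^\infty(\mathrm{GL}_k)$ is $\tau\boxtimes\tau^\vee$. Write $\bar r$ for the Jacquet functor of the opposite parabolic subgroup. Bernstein's second adjointness gives
$$0\ne\mathrm{Hom}\big(\tau^\vee\boxtimes\Theta_{m-k}(\alpha'),\ \bar r\beta\big)=\mathrm{Hom}\big(\tau^\vee\rtimes\Theta_{m-k}(\alpha'),\ \beta\big).$$
Thus $\beta$ is a quotient of $\tau^\vee\rtimes\beta'$ for an irreducible subquotient $\beta'$ of $\Theta_{m-k}(\alpha')$. Now (T4) gives (a).

Suppose $j<k$. If $k=1$, then $J_0=|\cdot|^{m-n+1/2}\boxtimes\omega_{n-1,m}$, which gives (b). Otherwise $m=n$, and the tempered representation $\tau$ is a quotient of $|\det_{k-j}|^{(k-j)/2}\times X$ for some smooth representation $X$ of $\mathrm{GL}_j$. By second adjointness, $\bar r\tau$ has a positive central exponent on the first block $\mathrm{GL}_{k-j}$. This contradicts Casselman's criterion, or the unitarity of the central character if $j=0$. ∎

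Call an irreducible $\tau$ *ordinary* if it is tempered, or is a character of $F^\times$ other than $\kappa$.

**Corollary 3.** *Let $\pi,\pi'$ be irreducible tempered representations of metaplectic groups, and let $\tau$ be ordinary. Then*
$$\pi\xrightarrow{\tau}\pi'\iff\theta\pi\xrightarrow{\tau}\theta\pi'.$$

*Proof.* We apply Lemma 2 with $m=n$, so case (b) is excluded. If $\pi\xrightarrow{\tau}\pi'$, then (a) and (T1) give $\Theta_n(\pi)\xrightarrow{\tau}\Theta_{n-k}(\pi')$. Restrict this embedding to the special orthogonal group.

Conversely, suppose $\theta\pi\xrightarrow{\tau}\theta\pi'$. Extend $\theta\pi'$ to a representation $\alpha'$ of the full orthogonal group, so that $-1$ acts by the same scalar on $\tau\rtimes\alpha'$ and on $\Theta_n(\pi)$. Then $\Theta_n(\pi)\xrightarrow{\tau}\alpha'$. Lemma 2, with the orthogonal tower first, gives a $\tau$-arrow from $\pi$ to a subquotient of $\Theta_{n-k}(\alpha')$. By (T1), this lift is $\pi'$. ∎

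The next lemma is the source of the twist.

**Lemma 4.** *Let $\pi\xrightarrow{\kappa}\pi'$ be an arrow between square-integrable representations of $M_n$ and $M_{n-1}$. If no $\kappa$-arrow leaves $\pi'$, then no $\kappa$-arrow leaves $\theta\pi$.*

*Proof.* Let $\beta=\Theta_n(\pi)$ be the nonzero lift, on $O_n^e$. Apply Lemma 2 to $\pi\boxtimes\beta$.

In case (a), $\pi'$ lifts to $O_{n-1}^e$ with the same $e$, and $\beta\xrightarrow{\kappa}\Theta_{n-1}(\pi')$. Since $\kappa(-1)=1$, the element $-1$ acts by the same scalar on the two lifts. By (T2), the parameters $\phi,\phi'$ of $\pi,\pi'$ have the same root number. But Lemma 1, applied to $\theta\pi\xrightarrow{\kappa}\theta\pi'$, gives $\phi=\phi'\oplus[1,2]$. This is a contradiction, since $\varepsilon([1,2])=-1$ by (1).

So (b) holds: $\beta\boxtimes\pi'$ is a quotient of the Weil representation of $O_n^e\times M_{n-1}$. If a $\kappa$-arrow left $\theta\pi$, then one would leave $\beta$, by extending the target as in Corollary 3. Apply Lemma 2 to that arrow, with the orthogonal tower first and $m=n-1$. Case (b) would require $\kappa=|\cdot|^{-1/2}$. Hence (a) holds and gives a $\kappa$-arrow leaving $\pi'$, contrary to the hypothesis. ∎

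## 4. Proof of the theorem

Let $\mathcal I$ be the set of irreducible representations in the blocks $\mathcal G^\pm$, in all ranks. For $\sigma\in\mathcal I$, put $\sigma^*=\theta(T^{-1}\sigma)$. Since $\nu_\phi^2=1$, the formula to be proved is
$$\sigma(\phi,\chi)^*=\sigma(\phi,\chi\nu_\phi)\qquad\text{for all }\sigma(\phi,\chi)\in\mathcal I.\tag{$\star$}$$

By (H) and (T1), the map $\sigma\mapsto\sigma^*$ preserves temperedness and square-integrability. Together with Corollary 3, they also give:

> **(A)** Let $\sigma\in\mathcal I$ be tempered and let $\tau$ be ordinary. Then $\sigma'\mapsto\sigma'^*$ maps the tempered targets of $\tau$-arrows leaving $\sigma$ bijectively onto the tempered targets of $\tau$-arrows leaving $\sigma^*$.

### Step 1. Parameters in $\mathcal I$ are trivial on inertia

Use induction on the rank of $\sigma=\sigma(\phi,\chi)\in\mathcal I$. If $\sigma$ is supercuspidal, it is the trivial representation of $G_0^+$ or $G_1^-$, so $\phi$ is $0$ or $[1,2]$.

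If $\sigma$ is not square-integrable, apply (L1) or (L2) and the induction hypothesis. The general linear factors are Iwahori-spherical, so their parameters are trivial on inertia.

In the remaining case, a $\mu$-arrow leaves $\sigma$ for some unramified character $\mu$. By Lemma 1, the parameter of its target differs from $\phi$ only in a summand $[\rho,a]$ with $\rho$ unramified. The induction hypothesis applies again.

Thus the last assertion of the theorem will follow from $(\star)$. Let $\xi$ be the nontrivial unramified quadratic character. The irreducible symplectic summands of $\phi$ have the form $[1,a]$ or $[\xi,a]$ with $a$ even, and (1) gives
$$\nu_\phi[1,a]=-1,\qquad\nu_\phi[\xi,a]=+1.\tag{2}$$

### Step 2. Reduction to good parity

Suppose $\sigma$ is the Langlands quotient of $\tau_1\times\dots\times\tau_r\rtimes\sigma_0$. By (H) and (T1), $\sigma^*$ is the Langlands quotient of $\tau_1\times\dots\times\tau_r\rtimes\sigma_0^*$. By (L2), $(\star)$ for $\sigma_0$ implies $(\star)$ for $\sigma$. So we may assume that $\sigma$ is tempered.

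Write $\phi=\phi_0\oplus\phi_\tau\oplus\phi_\tau^\vee$, where $\phi_0$ is the sum of all the irreducible symplectic summands, with multiplicity. By (L1), $\sigma=\tau\rtimes\sigma(\phi_0,\chi)$. If $(\star)$ holds for $\sigma(\phi_0,\chi)$, then (A) and (L1) give
$$\sigma^*\hookrightarrow\tau\rtimes\sigma(\phi_0,\chi\nu_{\phi_0})=\sigma(\phi,\chi\nu_\phi).$$
So we may assume that $\phi$ has good parity.

### Step 3. Increasing the rank

We describe two moves from $\sigma=\sigma(\phi,\chi)$ to a representation $\sigma_1=\sigma(\phi_1,\chi_1)\in\mathcal I$ of larger rank. For each move, $(\star)$ for $\sigma_1$ implies $(\star)$ for $\sigma$.

*Raising.* Suppose $[\rho,a]$ occurs in $\phi$ and $[\rho,a+2]$ does not. Replace one copy of $[\rho,a]$ by $[\rho,a+2]$, keeping its sign. Lemma 1 gives $\sigma_1\xrightarrow{\mu}\sigma$ for $\mu=\rho|\cdot|^{(a+1)/2}$. This character is ordinary because $a\ge2$, so (A) gives $\sigma_1^*\xrightarrow{\mu}\sigma^*$. By (2), the root number of a summand depends only on $\rho$. Hence, if $\sigma_1^*=\sigma(\phi_1,\chi_1\nu_{\phi_1})$, Lemma 1 gives $\sigma^*=\sigma(\phi,\chi\nu_\phi)$.

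*Inserting.* Suppose $[1,2]$ does not occur in $\phi$. Add two copies of $[1,2]$, with sign $+1$. By (L1), $\sigma_1\xrightarrow{\mathrm{St}}\sigma$, where $\mathrm{St}$ is the Steinberg representation of $\mathrm{GL}_2$. Then (A) gives $\sigma_1^*\xrightarrow{\mathrm{St}}\sigma^*$. By (L1) again, the label of $\sigma^*$ is obtained from that of $\sigma_1^*$ by deleting the two copies and restricting the character. This gives the required implication.

For fixed $\rho$, list the sizes of the summands $[\rho,a]$ as $a_1\le\dots\le a_t$. Repeated raising turns this list into any even sequence $b_1<\dots<b_t$ with $b_i\ge a_i$: first raise $a_t$ to $b_t$, then $a_{t-1}$ to $b_{t-1}$, and so on. The sequence of signs is unchanged.

Now raise until $[1,2]$ is absent, insert once, and raise again. We are reduced to the following case:

> **(S)** The parameter $\phi$ is multiplicity-free, and every summand $[\rho,a]$ has $4\mid a$. There is a summand with $\rho=1$, and the smallest such summand has sign $+1$.

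### Step 4. The case (S)

Write $\sigma^*=\sigma(\phi^*,\chi^*)$. Both $\sigma$ and $\sigma^*$ are square-integrable.

*The parameter.* Let $[\rho,a]$ be a summand of $\phi$. By (S), $\chi$ is not blocked there, and $\mu=\rho|\cdot|^{(a-1)/2}$ is ordinary. By Lemma 1(2) and (A), a $\mu$-arrow leaves $\sigma^*$. By Lemma 1(1), $[\rho,a]$ occurs in $\phi^*$. Since $\phi$ is multiplicity-free and $\dim\phi=\dim\phi^*$, we conclude that $\phi^*=\phi$.

*The character.* Put $\eta=\chi^*\chi$, so that $\eta[\rho,0]=1$. Fix a summand $[\rho,a]$. Let $b<a$ be the largest integer such that $[\rho,b]$ occurs in $\phi$, or put $b=0$ if there is none.

Lower $[\rho,a]$ step by step to $[\rho,b+2]$, using Lemma 1(2) on both $\sigma$ and $\sigma^*$. No step is blocked, and all the characters involved have exponent at least $3/2$. By (A), the two resulting square-integrable representations are $\sigma_1$ and $\sigma_1^*$ for some $\sigma_1\in\mathcal I$.

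Put $\mu=\rho|\cdot|^{(b+1)/2}$. One more application of Lemma 1(2) gives
$$
\begin{aligned}
\text{a $\mu$-arrow leaves }\sigma_1&\iff\chi[\rho,a]=\chi[\rho,b],\\
\text{a $\mu$-arrow leaves }\sigma_1^*&\iff\chi^*[\rho,a]=\chi^*[\rho,b].
\end{aligned}\tag{3}
$$
Any such arrow has a tempered target.

If $(\rho,b)\ne(1,0)$, then $\mu$ is ordinary. By (A), the two conditions in (3) are equivalent, so
$$\eta[\rho,a]=\eta[\rho,b].$$
It follows that $\eta=+1$ on all the summands $[\xi,a]$, and that $\eta$ is constant on the summands $[1,a]$.

To find this constant, take $(\rho,b)=(1,0)$. Then $\mu=\kappa$, and $\chi[1,a]=+1$ by (S). So there is an arrow $\sigma_1\xrightarrow{\kappa}\sigma_2$. The parameter of $\sigma_2$ is $\phi$ with $[1,a]$ deleted, which is multiplicity-free and does not contain $[1,2]$. Thus $\sigma_2$ is square-integrable, and no $\kappa$-arrow leaves it, by Lemma 1(1).

By (H), the arrow $T^{-1}\sigma_1\xrightarrow{\kappa}T^{-1}\sigma_2$ satisfies the hypotheses of Lemma 4. Hence no $\kappa$-arrow leaves $\sigma_1^*$. By (3), $\chi^*[1,a]=-1$, so the constant is $-1$.

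Comparing with (2), we obtain $\eta=\nu_\phi$. This proves $(\star)$ and the theorem. ∎
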